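\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\GG}{\left\langle\tfrac{\alpha_s}{\pi}G^2\right\rangle}
\newcommand{\qq}{\alpha_s\langle\bar qq\rangle^2}

\begin{document}

\begin{center}
{\large\bf Exact equivalence of low and high energy constraints on Regge vector spectrum in AdS/QCD and its limits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
In a generalized soft-wall model, the expansions of vector correlators at small and large momenta are known to give close
values for the intercepts of radial trajectories, provided that a particular subtraction scheme is used. We replace this
approximate coincidence by an exact, scheme-independent statement. For any linear spectrum with rapidly decreasing corrections
to masses and residues, we construct an AdS/QCD model having precisely this spectrum. If the corrections fall at least
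exponentially with the meson mass, the condensates and the low-energy constants determine each other, and either set fixes the
whole spectrum. The condition is sharp: for any stretched exponential decrease, one and the same operator product expansion is
compatible, to all orders, with every slope and intercept. In the simplest closed-form model, which obeys both Weinberg sum
rules, the equivalence becomes a one-to-one map between $(f_\pi,L_{10})$ and the gluon and four-quark condensates.
This map agrees with the phenomenological values.
\end{abstract}

\section{Introduction}

The Soft-Wall (SW) holographic model~\cite{son2,andreev} gives a compact description of two basic features of vector
correlators in large-$N_c$ QCD: the parton logarithm with power corrections and the linear radial spectrum. Since a holographic
correlator is known at all momenta, its parameters can be fixed in two ways. One can match it to the Operator Product
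Expansion (OPE) at large Euclidean momentum $Q$, or to the constants of the chiral Lagrangian at $Q\to0$. It is natural to
ask whether the two procedures impose the same constraints on the spectrum.

This question was raised by Afonin and Solomko~\cite{AS} for the spectrum $m_n^2=\mu^2(n+1+\beta)$. The gluon condensate
leads in their model to $\beta_{v,a}\approx\mp0.3$ in the vector and axial channels~\cite{genSW}, while conditions at zero momentum
give $\beta_v\approx-0.26$ and $\beta_a\approx0.31$. The agreement is numerical, and it relies on a choice of finite counterterm
and on an assumption about which terms may contribute to $\Pi_A(0)$. In addition, the vector correlator does not vanish at
$Q=0$, and the difference $\Pi_V-\Pi_A$ grows as $\ln Q^2$, in conflict with the Weinberg sum rules~\cite{weinberg}. The
framework was extended in Ref.~\cite{AS2}, where the unphysical massless vector pole was removed by a renormalization prescription.

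The closest holographic attempt to connect the two limits with a correct OPE is due to Cappiello, D'Ambrosio and
Greynat~\cite{CDG}. They encoded the condensates in a polynomial background (see also Refs.~\cite{HRS,CR}) and expressed
$f_\pi$ and $L_{10}$ through the slope and the condensates. Their solution is a truncated iteration, which has multiple poles,
and the pion is introduced by a boundary term. They also asked whether the complete OPE would fix the background, and expected
that further assumptions are needed. More recently, backgrounds have been fitted numerically to masses, decay constants
and the gluon condensate~\cite{CGN}, and isospectral deformations have been used to adjust the ground state decay constant of the
SW model~\cite{iso}. In four dimensions, sum rules for Regge spectra with separate lowest states or with exponential corrections
were developed in Refs.~\cite{GP,AAAE}, and the two expansions of such sums were studied in Refs.~\cite{dR,hyper}.
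Examples showing that the first terms of the OPE constrain the spectrum only weakly were given in Ref.~\cite{CGP}.
To our knowledge, the conditions under which the low and high energy constraints are equivalent have not been established.

In this paper we find such conditions and show that they are sharp. We consider all linear spectra whose masses and residues
have corrections of order $\exp(-\text{const}\cdot m_n^p)$. For $p\geq1$ the two sets of constraints turn out to be exactly
equivalent, and the low-energy constants are given by an explicit resummation of the OPE. For every $p<1$ the equivalence
fails, so much so that the complete OPE says nothing about the slope or the intercept. We then show that in a minimal model
two constants on each side suffice. This gives a counterpart of the test of Ref.~\cite{AS} that is free from the
difficulties listed above.

These are statements about AdS/QCD because each of the spectra in question is realized by a 5D model, which we construct.
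In particular, we obtain the potentials that generate exponentially small corrections to a linear trajectory, whose form was
noted in Ref.~\cite{AS} to be unknown. As in that work, we stay in the chiral and large-$N_c$ limits and neglect radiative
corrections and anomalous dimensions.

The 5D models and their correlators are derived in Section~2. The equivalence and its breakdown are proved in Section~3.
Section~4 treats the minimal model and compares it with the phenomenology. Section~5 contains some comments and Section~6
a summary.

\section{Two-point vector correlators for a given Regge spectrum}

We use the formulation of Refs.~\cite{AS,nowall}, in which the AdS$_5$ metric $ds^2=(R^2/z^2)(dx_\mu dx^\mu-dz^2)$ is kept intact
and each channel has its own $z$-dependent mass,
\be
S=\frac{1}{g_5^2}\int d^4x\,dz\sqrt{g}\left(-\frac14F^{MN}F_{MN}+\frac12m_5^2(z)\,v^Nv_N\right).
\ee
Let $\mu^2$ be the slope of the trajectory and put
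\be
x=\frac{Q^2}{\mu^2},\qquad y=\frac{\mu^2z^2}{4},\qquad m_5^2R^2=4y^2W(y),\qquad
\kappa=\frac{R}{2g_5^2}=\frac{N_c}{24\pi^2}.
\ee
The Equation Of Motion (e.o.m.) for the profile $v$ of the transverse field and the holographic correlator then read
\be
\label{eom}
v''=\left(\frac xy+W\right)v,\qquad \Pi(Q^2)=-\kappa\mu^2\,v'\big|_{y\to0}+\text{counterterm}.
\ee
Here the prime stands for $\partial_y$, $v(0)=1$, and $v$ is normalizable in the infrared, $\int^\infty v^2dy/y<\infty$.
The result is to be compared with the OPE~\cite{svz},
\be
\label{OPE}
\Pi\simeq-\kappa Q^2\ln\frac{Q^2}{\Lambda^2}+\sum_{j\geq1}\frac{C_j}{Q^{2j}},\qquad
C_1=\frac{\GG}{24},\quad C_2=\frac{2\pi\xi}{9}\qq,
\ee
where $\xi=-7$ in the vector channel and $\xi=11$ in the axial one, and with the low-energy relations~\cite{gasser,ecker}
\be
\label{low}
\Pi_V(0)=0,\qquad \Pi_A(0)=f_\pi^2,\qquad \frac{d}{dQ^2}\left(\Pi_V-\Pi_A\right)\Big|_{Q^2=0}=-4L_{10}.
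\ee

The model of Ref.~\cite{AS} corresponds to $W=1/4+\beta/y$. The singular term produces a divergence $\beta\ln y$ in $\Pi(0)$.
A rescaling of the cutoff therefore adds a constant to the low-energy equation $\psi(1+\beta_a)+2\gamma-1=0$ of that work
($\psi$ is the digamma function) and can move its root to any point $\beta_a>-1$. The same term produces the contribution
$\beta\ln Q^2$ at large $Q$. We will obtain an arbitrary intercept from a function $W$ that is smooth at $y=0$.

Let $F_n^2$ be the residue of $\Pi/Q^2$ at $Q^2=-m_n^2$. We consider the spectra
\be
\label{data}
m_n^2=\mu^2\lambda_n,\quad \lambda_n=n+a+\epsilon_n,\qquad F_n^2=\kappa\mu^2r_n,\quad r_n=1+\delta_n,
\ee
where $n=0,1,2,\dots$, $a=1+\beta>0$, $0<\lambda_0<\lambda_1<\dots$ and $r_n>0$. A spectrum belongs to the class
$\mathcal R_p$, $p>0$, if for some positive $C$ and $\sigma$
\be
\label{class}
|\epsilon_n|+|\delta_n|\leq C\exp\left(-\sigma n^{p/2}\right).
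\ee
The classes grow as $p$ decreases. The ans\"atze of Refs.~\cite{GP,AAAE} belong to $\mathcal R_2$.
The corrections will enter through the functional
\be
\label{Delta}
\Delta[h]=\sum_{n=0}^\infty\bigl[r_nh(\lambda_n)-h(n+a)\bigr],\qquad
|\Delta[h]|\leq C\sum_ne^{-\sigma n^{p/2}}\max_{I_n}\left(|h|+|\partial_\lambda h|\right),
\ee
where $I_n$ is the segment joining $n+a$ and $\lambda_n$.

The construction has two steps. First the Gelfand--Levitan method~\cite{GL} is used to find an auxiliary operator with
eigenvalues $\lambda_n$ and weights $r_n$. Then a Darboux transformation turns its eigenvalue equation into~\eqref{eom}.
Since the operator is singular at both ends and infinitely many levels are changed, we give the derivation in full.

We start from the radial two-dimensional oscillator
\be
\bar H=-\partial_y\,y\,\partial_y+\frac y4+a-\frac12,\qquad
\bar\varphi(\lambda,y)=e^{-y/2}M(a-\lambda,1,y),
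\ee
where $M$ is the Kummer function, so that $\bar H\bar\varphi=\lambda\bar\varphi$ and $\bar\varphi(\lambda,0)=1$.
At $\lambda=n+a$ these are the Laguerre functions, which form an orthonormal basis of $L^2(0,\infty)$. Define
\be
\Omega(y,s)=\Delta\bigl[\bar\varphi(\lambda,y)\,\bar\varphi(\lambda,s)\bigr].
\ee
The representation
\be
M(-\nu,1,y)=\frac{e^y}{\Gamma(1+\nu)}\int_0^\infty e^{-t}t^\nu J_0\bigl(2\sqrt{ty}\bigr)dt,\qquad \nu>-1,
\ee
and the bound $|\partial_y^jJ_0(2\sqrt{ty})|\leq t^j/j!$ show that $\partial_y^j\bar\varphi$ and
$\partial_\lambda\partial_y^j\bar\varphi$ grow at most as powers of $\lambda$, uniformly for bounded $y$.
By~\eqref{Delta}, $\Omega$ is smooth for $y,s\geq0$, and $\bar H_y\Omega=\bar H_s\Omega$.

For real $f\in L^2(0,Y)$ let $\hat f(\lambda)=\int_0^Yf\bar\varphi\,dy$. The completeness of the Laguerre functions gives
\be
\label{pos}
\langle f,(1+\Omega)f\rangle=\sum_nr_n\hat f(\lambda_n)^2.
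\ee
It is seen from the Kummer series that $\hat f$ is an entire function of order at most $1/2$. Such a function cannot vanish
at all points $\lambda_n\sim n$ unless it is zero, and then $f=0$. Hence $1+\Omega$ is invertible on every finite interval,
and the equation
\be
\label{GLeq}
K(y,s)+\Omega(y,s)+\int_0^yK(y,t)\,\Omega(t,s)\,dt=0
\ee
has a unique solution. After rescaling the interval to $(0,1)$, the inverse operator depends smoothly on $y\geq0$,
so $K$ is smooth. We put
\be
\label{H}
(Tf)(y)=f(y)+\int_0^yK(y,s)f(s)\,ds,\qquad H=\bar H+K(y,y)+2y\frac{dK(y,y)}{dy}.
\ee
Integrating twice by parts (the factor $y$ removes the terms at the origin), we find
\be
(HT-T\bar H)f=\int_0^yX(y,s)f(s)\,ds,\qquad X=(H_y-\bar H_s)K.
\ee
Eq.~\eqref{GLeq} says that $K(\cdot,s)=-T\Omega(\cdot,s)$. Acting on it with $H_y-\bar H_s$, we see that $X$ obeys
the homogeneous version of~\eqref{GLeq}. Thus $X=0$, and $\varphi=T\bar\varphi$ is the regular solution of
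$H\varphi=\lambda\varphi$ with $\varphi(\lambda,0)=1$.

Next we find the spectrum of $H$. By~\eqref{GLeq}, the kernel of $T(1+\Omega)-1$ on $(0,Y)$ vanishes for $s<y$. The same is
true for $T^*-1$, and hence for $T(1+\Omega)T^*-1$. The last operator is symmetric, so it is zero. Replacing $f$ by $T^*f$
in~\eqref{pos}, we get
\be
\label{parseval}
\|f\|^2=\sum_nr_n\langle f,\varphi_n\rangle^2,\qquad \varphi_n=\varphi(\lambda_n,\cdot),
\ee
for all $f$ of bounded support. It follows that $\langle f,Hf\rangle\geq\lambda_0\|f\|^2$ if $f$ is also smooth.
We now use the Hartman--Rellich theorem~\cite{HR}: if a Sturm--Liouville operator $w^{-1}(-\partial P\partial+q)$ is bounded
from below and $\int^\infty\sqrt{w/P}\,dy=\infty$, then it is in the limit-point case at infinity. This means that no boundary
condition is needed there, at most one solution is normalizable there, and Green's formula has no contribution from infinity.
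So $H$ is self-adjoint with the condition of regularity at $y=0$. The isometry~\eqref{parseval} transforms $H$ into
multiplication by $\lambda_n$, and none of the $\varphi_n$ is identically zero. Therefore the $\varphi_n$ form a complete set of
eigenfunctions, with $\|\varphi_n\|^{-2}=r_n$.

For $x>0$, let $\chi_x$ be the square integrable solution of $(H+x)\chi_x=0$, normalized by
\be
\chi_x=-\ln y+\mathcal M(x)+o(1),\qquad y\to0.
\ee
Green's formula gives $\langle\chi_x,\varphi_n\rangle=1/(x+\lambda_n)$ and
$\mathcal M(x)-\mathcal M(\tilde x)=(\tilde x-x)\langle\chi_x,\chi_{\tilde x}\rangle$. Expanding the scalar product in the
$\varphi_n$, we obtain, up to a constant,
\be
\label{weyl}
\mathcal M(x)=-2\gamma-\psi(x+a)+\Delta\left[\frac{1}{x+\lambda}\right].
\ee
To check the constant, multiply the Bessel function $2K_0(2\sqrt{xy})$ by a smooth function of bounded support that equals 1 near $y=0$, and
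call the product $\tilde\chi$. Green's formula gives $\mathcal M+\ln x+2\gamma=-\langle\chi_x,(H+x)\tilde\chi\rangle$.
The norms of both factors tend to zero as $x\to\infty$, which confirms~\eqref{weyl}.

The second step uses the solution at zero energy, $u(y)=\varphi(0,y)$. It is positive: otherwise, cutting it off at its first
zero, we would get a trial function of zero energy, while $H\geq\lambda_0>0$. We define the 5D mass and the profile by
\be
\label{W}
W=u\left(\frac1u\right)'',\qquad v=-yu\left(\frac{\chi_x}{u}\right)'.
\ee
The function $W$ is smooth for $y\geq0$, so $m_5^2=\mathcal O(z^4)$, and $v(0)=1$. The equations for $u$ and $\chi_x$ imply
\be
\label{darboux}
(uv)'=-xu\chi_x,\qquad\text{hence}\qquad \left(\frac{(uv)'}{u^2}\right)'=\frac xy\,\frac vu.
\ee
The last equation is just~\eqref{eom}. To check the normalizability, put $h=\chi_x/u$ and note that
$(yu^2hh')'=v^2/y+x\chi_x^2$. If $yu^2hh'$ became positive, $h^2$ would increase from that point on and $u$ would be square
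integrable. This is impossible because zero is not an eigenvalue. So $yu^2hh'$ is increasing and nonpositive, and
$\int^\infty v^2dy/y$ converges. The normalizable solution is unique by the Hartman--Rellich theorem, since the positive solution
$1/u$ at $x=0$ makes the operator in~\eqref{eom} nonnegative.

Near the boundary, Eq.~\eqref{darboux} gives $v'=x\ln y-x\mathcal M(x)-u'(0)+o(1)$. The only divergence is proportional to $Q^2$.
At the cutoff $z=z_0$ it is removed by the counterterm $\kappa Q^2\ln(\Lambda^2z_0^2e^{2\gamma}/4)$, the same in all channels.
The equation $Hu=0$ at $y=0$ gives $u'(0)=a-\frac12+K(0,0)$, where $K(0,0)=-\Omega(0,0)=-\sum\delta_n$.
We have arrived at the following result.

{\it For every spectrum in $\mathcal R_p$, $p>0$, the 5D model~\eqref{W} has the correlator}
\be
\label{Pi}
\Pi=\kappa\mu^2\left\{\zeta+x\left(\ln\frac{\Lambda^2}{\mu^2}-\psi(x+a)+\Delta\left[\frac1{x+\lambda}\right]\right)\right\},
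\quad \zeta=a-\frac12-\sum_n\delta_n.
\ee
{\it Its poles and residues are exactly those prescribed in~\eqref{data}.}

At large $x$, the constant term in~\eqref{Pi} cancels and we get the form~\eqref{OPE} with
\be
\label{cj}
C_j=\kappa\mu^{2j+2}c_j,\qquad c_j=(-1)^j\left(\Delta[\lambda^j]-\frac{B_{j+1}(a)}{j+1}\right),
\ee
where $B_j$ are the Bernoulli polynomials. The remainders are estimated in the next section. At small momentum,
\be
\label{taylor}
\Pi=\kappa\mu^2\zeta+Q^2\frac{d\Pi}{dQ^2}\Big|_0-\sum_{j\geq2}S_j(-Q^2)^j,\qquad S_j=\sum_n\frac{F_n^2}{m_n^{2j}}.
\ee
The scale $\Lambda$ enters only the linear term and cancels in $L_{10}$. A constant counterterm would shift $\Pi(0)$, but it
would also create a dimension-two term, which is absent in~\eqref{OPE}. Thus $C_j$, $S_j$, $f_\pi$ and $L_{10}$ contain no
subtraction ambiguity.

\section{Predictions from the complete OPE}

The low-energy constants $S_j$ always determine the spectrum. Indeed, $m_0^2=\lim S_j/S_{j+1}$ and $F_0^2=\lim m_0^{2j}S_j$.
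One subtracts this pole and repeats the procedure. The slope and the intercept follow from the behavior of $m_n^2$ at large $n$,
and the condensates from~\eqref{cj}. The opposite direction is not obvious, because the OPE diverges and different functions
can have the same asymptotic series.

We will sum the OPE in the variable $1/Q$ rather than $1/Q^2$, using the Nevanlinna theorem~\cite{sokal}.
Let $P(k)$ be analytic for $\text{Re}\,k>k_0$ and let
\be
\label{nev}
\Bigl|P(k)-\sum_{i<N}P_i\,k^{-i}\Bigr|\leq A^{N+1}N!\,|k|^{-N}
\ee
in this half-plane for all $N$. Then the series $\sum P_it^i/i!$ converges near $t=0$ and continues analytically along the
positive axis, and its Laplace transform equals $P(k)/k$ for $\text{Re}\,k>k_0$.

Take a spectrum in $\mathcal R_1$, put $x=k^2$ and fix any $0<k_0<1$. We have to check~\eqref{nev} for the two functions
$\Delta[x/(x+\lambda)]$ and $x[\ln x-\psi(x+a)]$. Below, $A$ denotes constants independent of $k$ and of the order of expansion.
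For $s\geq0$ and $\text{Re}\,k>k_0$,
\be
\label{parab}
|x+s|=|k+i\sqrt s|\,|k-i\sqrt s|\geq k_0|k|,
\ee
since one of the factors is at least $|k|$ and the other is at least $k_0$.

For the first function we write
\be
\frac{x}{x+\lambda}=\sum_{j<J}\frac{(-\lambda)^j}{x^j}+h_J(\lambda),\qquad h_J=\frac{(-\lambda)^J}{x^{J-1}(x+\lambda)}.
\ee
By~\eqref{parab}, $|h_J|+|\partial_\lambda h_J|\leq(J+2)(1+\lambda)^Jk_0^{-3}|k|^{1-2J}$. The inequality
$t^{2J}\leq(2J)!\,(2/\sigma)^{2J}e^{\sigma t/2}$ gives
\be
\label{moments}
\sum_n(n+1)^Je^{-\sigma\sqrt n}\leq A^{J+1}(2J)!\,.
\ee
This is the only place where $p\geq1$ is needed. From~\eqref{Delta} we get $|\Delta[h_J]|\leq A^{J+1}(2J)!\,|k|^{1-2J}$,
which is~\eqref{nev} for $N=2J-1$. The estimate for $N=2J-2$ follows on moving the last term of the sum into the remainder,
because $|\Delta[\lambda^j]|\leq A^{j+1}(2j)!$.

For the second function we may assume $0<a\leq1$, since an integer shift of $a$ adds finitely many poles of the type just
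considered. The Euler--Maclaurin formula reads
\be
\ln x-\psi(x+a)=\sum_{j=1}^J\frac{(-1)^jB_j(a)}{j\,x^j}-\int_0^\infty\frac{\tilde B_J(s-a)\,ds}{(x+s)^{J+1}},
\ee
where the periodic Bernoulli functions obey $|\tilde B_J|\leq J!$. Since $|x+s|$ is not smaller than either $k_0^2$ or
$|s+\text{Re}\,x|$, we have $\int_0^\infty|x+s|^{-2}ds\leq4/k_0^2$. By~\eqref{parab}, the integral term is then at most
$4k_0^{-2}J!\,(k_0|k|)^{1-J}$. Multiply by $x$ and choose $J=N+3$. The integral term, and each term of the sum that is of order
$k^{-N}$ or smaller, is bounded by $A^{N+1}N!\,|k|^{-N}$. This proves~\eqref{nev}.

As $k_0$ was arbitrary, we obtain for all $Q>0$
\be
\label{borel}
\Pi(Q^2)=-\kappa Q^2\ln\frac{Q^2}{\Lambda^2}+Q\int_0^\infty e^{-Qt}\mathcal B(t)\,dt,\qquad
\mathcal B(t)=\sum_{j\geq1}\frac{C_j\,t^{2j}}{(2j)!},
\ee
where the series converges near $t=0$ and is continued analytically. The right-hand side involves only the condensates, with no
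reference to the slope or the intercept. In particular, at $Q\to0$,
\be
\label{fL}
Q\int_0^\infty e^{-Qt}\bigl[\mathcal B_A(t)-\mathcal B_V(t)\bigr]dt=f_\pi^2+4L_{10}Q^2+\mathcal O(Q^4).
\ee
A meromorphic function is fixed by its values at $Q>0$, so we have proved our main statement.

{\it For two models with spectra in $\mathcal R_1$, the following are equivalent: (i) all condensates $C_j$, $j\geq1$,
coincide; (ii) all low-energy constants $S_j$, $j\geq2$, coincide; (iii) all masses and decay constants coincide.
In particular, the high and low energy data give exactly the same slope and intercept.}

We now show that $\mathcal R_1$ cannot be replaced by $\mathcal R_p$ with any $p<1$. It is convenient to use the function
$\Theta(t)=\sum F_n^2e^{-m_n^2t}$. From the generating function of the Bernoulli polynomials and from~\eqref{cj},
\be
\label{heat}
\Theta(t)\simeq\frac\kappa t-\Pi(0)+\sum_{j\geq1}\frac{C_j\,t^j}{j!},\qquad t\to+0.
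\ee
Take any reference model in $\mathcal R_2$. For this model $\Theta-\kappa/t$ is analytic at $t=0$. Choose arbitrary
$\tilde\mu^2>0$ and $\tilde a>0$. An exactly linear spectrum with these parameters has
\be
\tilde\Theta=\kappa\tilde\mu^2w^{\tilde a}\left(\frac1{1-w}+D(w)\right),\qquad
D(w)=\sum_n\tilde\delta_nw^n,\quad w=e^{-\tilde\mu^2t}.
\ee
The two models have the same expansion~\eqref{heat} if $D-D_*$ vanishes faster than any power at $w\to1-0$, where
\be
D_*(w)=\frac{w^{-\tilde a}\,\Theta}{\kappa\tilde\mu^2}-\frac1{1-w}.
\ee
The poles at $w=1$ cancel, so $D_*$ is analytic in some disc $|w-1|\leq2\varrho<1$.

We build $D$ with the help of a Carleman-type damping factor. Let
\be
E(w)=\exp\left[-\frac{\eta}{(1-w)^{\alpha}}\right],\qquad
Z(w)=\oint\limits_{|s-1|=\varrho}\frac{ds}{2\pi i}\,\frac{D_*(s)\left[1/E(s)-1\right]}{s-w},
\ee
where $\eta>0$ and $\alpha=p/(2-p)<1$. Define
\be
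D=D_*-E\,(D_*+Z)\quad\text{for }|w-1|<\varrho,\qquad D=-EZ\quad\text{for }|w-1|>\varrho.
\ee
The inner and outer boundary values of the Cauchy integral $Z$ differ by $D_*(1/E-1)$. The two expressions therefore join into
one function, analytic outside the cut $[1,\infty)$ and real for real $w<1$. The factor $E$ makes $D-D_*$ vanish to all orders
at $w\to1-0$. It remains to check the decrease of the $\tilde\delta_n$ and the positivity of the residues.

Since $\alpha<1$, there is an angle $\theta<\pi/2$ with $\alpha(\pi-\theta)<\pi/2$. In the Cauchy formula for
$\tilde\delta_n$, we take as contour a circle of radius slightly larger than 1, with a notch formed by the segments
$w=1+se^{\pm i\theta}$. The circular part is exponentially small in $n$. So is the contribution of $D_*$ from the notch,
which can be moved to the missing arc. On the segments $|E|\leq\exp(-cs^{-\alpha})$ and $|w|^{-n}\leq e^{-cns}$ with some $c>0$.
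The product of these bounds is maximal at $s\sim n^{-1/(1+\alpha)}$, hence
\be
|\tilde\delta_n|\leq C\exp\left(-\sigma n^{\alpha/(1+\alpha)}\right)=C\exp\left(-\sigma n^{p/2}\right).
\ee
Now let $\eta\to0$. On the unit circle $|E|\leq1$, and $E\to1$ for $w\neq1$. Also $Z\to0$ uniformly there (near the two points
where the circles cross, one displaces the contour of $Z$). By dominated convergence, $\sum\tilde\delta_n^2$, which is the mean of
$|D|^2$ over the unit circle, tends to zero. So all residues are positive for small $\eta$, and Section~2 supplies the 5D model.

{\it For every $0<p<1$, the complete OPE and the value $\Pi(0)$ of any model in $\mathcal R_2$ are reproduced by a model in
$\mathcal R_p$ with an exactly linear spectrum of arbitrarily prescribed slope $\tilde\mu^2>0$ and intercept $\tilde a>0$.}

The low-energy constants are equally free. By~\eqref{Pi} and the Cauchy--Schwarz inequality, $d\Pi/dQ^2$ at $Q=0$ tends to
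$\kappa[\ln(\Lambda^2/\tilde\mu^2)-\psi(\tilde a)]$ as $\eta\to0$, and $\psi(\tilde a)$ takes all real values. By changing the
vector channel alone, one can thus bring $L_{10}$ arbitrarily close to any number while keeping $f_\pi$, the slope and all
condensates fixed.

\section{Predictions from correlators at zero momentum}

In practice only two condensates are known, so one needs a subfamily with few parameters. Let both trajectories be exactly
linear with a common slope, and let only the ground state residue be modified, $\delta_0=\delta$. Then
$\Omega=\delta e^{-(y+s)/2}$ has rank one, as in the transformation of Abraham and Moses~\cite{AM}, and Eq.~\eqref{GLeq} gives
$K=-\delta e^{-(y+s)/2}/(1+\delta-\delta e^{-y})$. The 5D mass is given by~\eqref{W} with
\be
\label{umin}
u=e^{-y/2}\left[M(a,1,y)-\frac{\delta\,y\,M(1+a,2,y)}{(1+\delta)e^y-\delta}\right].
\ee
At large $y$ we have $u\sim e^{y/2}y^{\beta}/\Gamma(a)$ and $W=1/4+\beta/y+\mathcal O(y^{-2})$. The model thus has the same
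masses and the same infrared asymptotics as that of Ref.~\cite{AS}. Its correlator is
\be
\label{Pimin}
\Pi=\kappa\mu^2\left\{\zeta+x\left(\ln\frac{\Lambda^2}{\mu^2}-\psi(x+a)+\frac{\delta}{x+a}\right)\right\},\qquad
\delta=a-\frac12-\zeta,
\ee
and Eq.~\eqref{cj} becomes
\be
\label{c12}
c_1=\frac1{12}-\frac{a^2}{2}+\zeta a,\qquad c_2=\frac{2a^3}{3}-\frac a6-\zeta a^2.
\ee
The same numbers appear in the expansion of the 5D mass near the boundary, $m_5^2R^2=12c_1y^2+20c_2y^3+\dots$.

From now on $a=1+\beta_v$ refers to the vector channel and $b=1+\beta_a$ to the axial one. We define the minimal model by
\be
\label{struct}
\zeta_V=0,\qquad c_1^A=c_1^V,\qquad c_2^A=-\frac{11}{7}c_2^V>0.
\ee
These conditions express the conservation of the vector current and the form of the OPE~\eqref{OPE}. They do not involve the
magnitude of any condensate. They imply $\Pi_V-\Pi_A=\mathcal O(Q^{-4})$, {\it i.e.}, both Weinberg sum rules in their
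asymptotic form.

The second condition gives $\zeta_A=(b^2-a^2)/(2b)$. The third one then requires $0<a<1/2$ and
\be
\label{cubic}
b^3-(1-3a^2)\,b=\frac{11}{7}\,a\,(1-4a^2).
\ee
This equation has exactly one positive root, and $b^2>1-3a^2>a^2$. The residues $r_0^V=a+\frac12$ and
$r_0^A=\frac12(1+b+a^2/b)$ are positive. So the model exists for all $\mu^2>0$ and $0<a<1/2$, and these are its only parameters.

Comparing~\eqref{c12} with~\eqref{OPE}, we get the high energy constraints
\be
\label{high2}
\GG=\frac{N_c\,\mu^4}{12\pi^2}\,(1-6a^2),\qquad \qq=\frac{N_c\,\mu^6}{224\pi^3}\,a\,(1-4a^2).
\ee
Inserting~\eqref{Pimin} into~\eqref{low}, we get the low energy ones,
\be
\label{low2}
f_\pi^2=\frac{N_c\,\mu^2}{48\pi^2}\,\frac{b^2-a^2}{b},\qquad L_{10}=-\frac{N_c}{96\pi^2}\,\mathcal L(a),
\ee
where
\be
\mathcal L(a)=\Psi(b)-\Psi(a)+\frac{b^2-a^2}{2b^2},\qquad \Psi(t)=\psi(1+t)-\frac1{2t}.
\ee
The relation $\mu^2=48\pi^2f_\pi^2/N_c$ discussed in Ref.~\cite{AS} acquires the factor $b/(b^2-a^2)$.

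Let us show that each pair of constraints has a unique solution. The ratio $\GG/(\qq)^{2/3}$ is proportional to
$(1-6a^2)(a-4a^3)^{-2/3}$, and
\be
\frac{d}{da}\,\frac{1-6a^2}{(a-4a^3)^{2/3}}=-\frac{2}{3\,(a-4a^3)^{5/3}}<0.
\ee
The ratio thus falls monotonically from $+\infty$ to $-\infty$ on $0<a<1/2$. It fixes $a$, and the quark condensate then fixes $\mu^2$.

On the low energy side,
\be
\frac{d\mathcal L}{da}=\frac{db}{da}\left[\frac{d\Psi(b)}{db}+\frac{a^2}{b^3}\right]
-\left[\frac{d\Psi(a)}{da}+\frac a{b^2}\right].
\ee
The derivative of $\Psi$ is positive and decreasing, and $b>a$. Hence both brackets are positive and the first is the smaller.
From~\eqref{cubic} and $b^2>1-3a^2$,
\be
\frac{db}{da}=\frac{\frac{11}{7}(1-12a^2)-6ab}{3b^2-(1-3a^2)}<\frac{\frac{11}{7}(1-3a^2)}{2(1-3a^2)}<1.
\ee
Therefore $d\mathcal L/da<0$. At $a\to0$ we have $b\to1$ and $\mathcal L\to+\infty$, while at $a\to1/2$ we have $b\to1/2$ and
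$\mathcal L\to0$. So any negative $L_{10}$ fixes $a$, and $f_\pi$ then fixes $\mu^2$.

{\it In the minimal model, Eqs.~\eqref{high2} and~\eqref{low2} establish one-to-one correspondences}
\be
\label{bij}
\left\{\GG\in\mathbb R,\ \qq>0\right\}\ \leftrightarrow\ \left\{\mu^2,\beta_v,\beta_a\right\}\ \leftrightarrow\
\left\{f_\pi^2>0,\ L_{10}<0\right\},
\ee
{\it where the intercepts are related by~\eqref{cubic}.} In particular, a positive four-quark condensate forces a pion pole with
positive residue and a negative $L_{10}$. The gluon condensate is positive if and only if $a<1/\sqrt6$, which for $N_c=3$ means
$L_{10}<-4.5\cdot10^{-3}$.

Whether the physical constants are related by the map~\eqref{bij} is a question for phenomenology. There are no adjustable
parameters and no meson mass is used as input. The results are collected in Table~1. The first two rows use the values adopted in
Ref.~\cite{AS}: $\GG=(360\,\text{MeV})^4$, $f_\pi=87$~MeV and $L_{10}=-6.36\cdot10^{-3}$. The last two rows use the gluon
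condensate of Ref.~\cite{svz} and the value of $L_{10}$ at the $\rho$-meson scale quoted in Ref.~\cite{AS}. The four-quark
condensate is the standard one~\cite{svz}. The entries are easy to check by substitution. For instance, $a=0.329$ gives $b=0.9862$
and $\mathcal L=2.008$, which is the second row.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|ccc|cc|cc}
\hline
Input & $\beta_v$ & $\beta_a$ & $\mu^2$ & $f_\pi$ & $10^3L_{10}$ & $\GG$ & $10^4\qq$\\
 & & & GeV$^2$ & MeV & & GeV$^4$ & GeV$^6$\\
\hline
high $Q$ & $-0.682$ & $-0.003$ & 1.30 & 86 & $-6.6$ & {\bf 0.0168} & {\bf 1.8}\\
low $Q$ & $-0.671$ & $-0.014$ & 1.36 & {\bf 87} & $\mathbf{-6.36}$ & 0.0165 & 2.0\\
\hline
high $Q$ & $-0.651$ & $-0.037$ & 1.33 & 84 & $-5.9$ & {\bf 0.012} & {\bf 1.8}\\
low $Q$ & $-0.634$ & $-0.061$ & 1.50 & {\bf 87} & $\mathbf{-5.5}$ & 0.011 & 2.5\\
\hline
\end{tabular}
\caption{\footnotesize Solutions of the constraints~\eqref{high2} and~\eqref{low2} for $N_c=3$. The inputs are in boldface.}
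\end{table}

With the inputs of Ref.~\cite{AS}, the two determinations of each intercept differ by about $0.01$, and the low-energy constants
predict $\GG\approx(359\,\text{MeV})^4$. So close an agreement is partly accidental, since the condensates are poorly known.
The spread of the four rows, $0.05$--$0.06$ in the intercepts, is a fairer measure. The slope is more sensitive: doubling the
four-quark condensate in the third row changes $\beta_v$ by only $0.025$ but raises $\mu^2$ to $1.7$~GeV$^2$.

The slopes in Table~1 are close to the empirical value $1.35(4)$~GeV$^2$~\cite{MAB}. The splitting $\beta_a-\beta_v\approx0.6$--$0.7$
is close to that of Ref.~\cite{AS}, but both intercepts are lower by $0.3$--$0.4$. The ground states have $m_\rho=0.64$--$0.74$~GeV,
$m_{a_1}=1.13$--$1.19$~GeV and $F_\rho=116$--$128$~MeV. These values lie below the experimental ones by up to 17\%, 8\% and 25\%,
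respectively, which is within the expected accuracy of the large-$N_c$ limit.

\section{Discussions}

The agreement of low and high energy predictions was regarded in Ref.~\cite{AS} as unexpected for a non-conformal theory.
In the models considered here it follows from analyticity. A resonance contributes $F_n^2\cos(m_nt)$ to the function
$\mathcal B(t)$ in~\eqref{borel}. If the deviations from the linear spectrum fall as $e^{-\ell m_n}$, their sum is analytic in the
strip $|\text{Im}\,t|<\ell$, and the behavior at small $t$ fixes that at large $t$. For a stretched exponential there need be no
such strip. The same borderline is familiar from the Stieltjes moment problem~\cite{hardy}. In our case the moments of the spectral
density diverge and the positions of the poles are unknown, while the counterexamples must have positive residues on a prescribed
equidistant set of poles. The two results of Section~3 also answer, for Regge models, the question of Ref.~\cite{CDG}:
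an assumption beyond the OPE is indeed necessary, and~\eqref{class} with $p=1$ is sufficient to recover the spectrum and with it
the background~\eqref{W}.

The vector model can be rewritten in the usual gauge-invariant SW form. By~\eqref{darboux}, the field $V=uv$ obeys the e.o.m.\ of a
massless vector field with the dilaton factor $u^{-2}$ in the action. Since $u'(0)=\zeta_V=0$, the correlator is unchanged.
The simplest example is $a=1/2$, $\delta=0$, where this factor equals $I_0^{-2}(\mu^2z^2/8)$ with $I_0$ the modified Bessel function.
Its bulk-to-boundary propagator has poles exactly at $m_n^2=\mu^2(n+1/2)$. In light-front holographic QCD, the poles are moved to
these positions by hand~\cite{br}.

Some limitations should be stated. As in Ref.~\cite{AS}, the backgrounds are static and the vector and axial masses are separate
functions of $z$. In the minimal model their difference starts as $z^6$, as it would if it came from a scalar field dual to
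$\bar qq$, but we have not derived it from such a field. The general equivalence involves infinitely many constants. Its reduction
to two constants is a property of the minimal model, whose definition~\eqref{struct} includes the factorization ratio $-11/7$.
Finally, we do not claim that large-$N_c$ QCD itself belongs to $\mathcal R_1$. Radiative corrections produce slowly decreasing
terms in the residues~\cite{MP}, and these are not covered by our analysis.

\section{Conclusions}

We have constructed an AdS/QCD model for every linear spectrum of spin-1 mesons with rapidly decreasing corrections. The
correlators have the OPE of standard form and unambiguous values at zero momentum. If the corrections decrease at least
exponentially with the meson mass, the low and high energy constraints on the spectrum are exactly equivalent, and
Eq.~\eqref{borel} converts the condensates into the low-energy constants. If the decrease is only a stretched exponential,
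even the complete OPE leaves the slope, the intercept and $L_{10}$ undetermined.

In the minimal model, the vector current is conserved, the Weinberg sum rules hold, and the pair $(f_\pi,L_{10})$ is in one-to-one
correspondence with the two leading condensates. The phenomenological values of these pairs lead to the same intercepts within a
few hundredths, without a choice of subtraction scheme.

\begin{thebibliography}{99}
\bibitem{son2} A.~Karch, E.~Katz, D.~T.~Son and M.~A.~Stephanov, Phys. Rev. D {\bf 74}, 015005 (2006).
\bibitem{andreev} O.~Andreev, Phys. Rev. D {\bf 73}, 107901 (2006).
\bibitem{AS} S.~S.~Afonin and T.~D.~Solomko, arXiv:2006.14439.
\bibitem{genSW} S.~S.~Afonin, Phys. Lett. B {\bf 719}, 399 (2013), arXiv:1210.5210.
\bibitem{weinberg} S.~Weinberg, Phys. Rev. Lett. {\bf 18}, 507 (1967).
\bibitem{AS2} S.~S.~Afonin and T.~D.~Solomko, arXiv:2106.01846.
\bibitem{CDG} L.~Cappiello, G.~D'Ambrosio and D.~Greynat, Eur. Phys. J. C {\bf 75}, 465 (2015), arXiv:1505.01000.
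\bibitem{HRS} J.~Hirn, N.~Rius and V.~Sanz, Phys. Rev. D {\bf 73}, 085005 (2006).
\bibitem{CR} C.~Cs\'aki and M.~Reece, JHEP {\bf 05}, 062 (2007).
\bibitem{CGN} X.~Chen, F.~Giannuzzi and S.~Nicotri, arXiv:2609.07374.
\bibitem{iso} M.~A.~Martin Contreras, A.~Vega and S.~Diles, arXiv:2308.16007;
M.~A.~Martin Contreras, S.~Diles and A.~Vega, arXiv:2605.31280.
\bibitem{GP} M.~Golterman and S.~Peris, JHEP {\bf 01}, 028 (2001), hep-ph/0101098.
\bibitem{AAAE} S.~S.~Afonin, A.~A.~Andrianov, V.~A.~Andrianov and D.~Espriu, JHEP {\bf 04}, 039 (2004), hep-ph/0403268.
\bibitem{dR} E.~de~Rafael, Pramana {\bf 78}, 927 (2012).
\bibitem{hyper} D.~Boito, I.~Caprini, M.~Golterman, K.~Maltman and S.~Peris, Phys. Rev. D {\bf 97}, 054007 (2018).
\bibitem{CGP} M.~Golterman and S.~Peris, hep-ph/0207060; O.~Cat\`a, M.~Golterman and S.~Peris, hep-ph/0602194.
\bibitem{nowall} S.~S.~Afonin, arXiv:1012.5065.
\bibitem{svz} M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Nucl. Phys. B {\bf 147}, 385, 448 (1979).
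\bibitem{gasser} J.~Gasser and H.~Leutwyler, Nucl. Phys. B {\bf 250}, 465 (1985).
\bibitem{ecker} G.~Ecker, J.~Gasser, A.~Pich and E.~de~Rafael, Nucl. Phys. B {\bf 321}, 311 (1989).
\bibitem{GL} I.~M.~Gelfand and B.~M.~Levitan, Izv. Akad. Nauk SSSR, Ser. Mat. {\bf 15}, 309 (1951).
\bibitem{HR} P.~Hartman, Duke Math. J. {\bf 15}, 697 (1948); F.~Rellich, Math. Ann. {\bf 122}, 343 (1951).
\bibitem{sokal} A.~D.~Sokal, J. Math. Phys. {\bf 21}, 261 (1980).
\bibitem{AM} P.~B.~Abraham and H.~E.~Moses, Phys. Rev. A {\bf 22}, 1333 (1980).
\bibitem{MAB} P.~Masjuan, E.~Ruiz Arriola and W.~Broniowski, Phys. Rev. D {\bf 85}, 094006 (2012).
\bibitem{hardy} G.~H.~Hardy, Messenger of Math. {\bf 46}, 175 (1917).
\bibitem{br} S.~J.~Brodsky, G.~F.~de~T\'eramond, H.~G.~Dosch and J.~Erlich, Phys. Rept. {\bf 584}, 1 (2015).
\bibitem{MP} J.~Mondejar and A.~Pineda, arXiv:0704.1417.
\end{thebibliography}

\end{document}
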